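\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Lipschitz hyperbolic cross: a short proof]{A short proof of the
Lipschitz bound for the hyperbolic cross multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 42B15, 42B25}
\keywords{Hyperbolic cross, maximal functions, Mellin transform, commutators}

\begin{document}

\begin{abstract}
Saari and Thiele proved $L^p(\R^2)$ bounds, $1<p<\infty$, for the truncated
maximal hyperbolic cross multiplier with a Lipschitz linearizing function. We
give a short proof of their theorem. The Mellin transform reduces it to a
single multiplier of our choice, and for that multiplier the Lipschitz
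condition yields a pointwise commutator estimate.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\beta\in\R$. A bounded continuous function $m$ on $\R$ and a number
$\lambda\ge0$ determine the operator
\[
T_{m,\lambda}f(x,y)=\iint_{\R^2} m(\lambda|\xi||\eta|^\beta)\,
\widehat f(\xi,\eta)\,e^{2\pi i(x\xi+y\eta)}\,d\xi\,d\eta .
\]
The maximal operator of this family, and its linearization by a measurable
function $V:\R^2\to[0,\infty)$, are
\[
T_{m,*}f=\sup_{\lambda\ge0}|T_{m,\lambda}f|,\qquad
T_{m,V}f(x,y)=T_{m,V(x,y)}f(x,y).
\]

For $\beta=1$ and compactly supported $m$ these are the hyperbolic cross
multipliers, of which the hyperbolic Riesz means \cite{Carbery,ElKohen} are
examples. Saari and Thiele \cite{ST} record the boundedness of $T_{m,*}$ as an
open question going back to \cite{DT}. They prove bounds for $T_{m,V}$ when
$V$ is Lipschitz and the frequency is truncated by the multiplier $\Pi_\beta$
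with symbol $1_{\{|\eta|^\beta\le1\}}$. The purpose of this note is to give a
simpler proof of that result.

\begin{theorem}[{\cite[Theorem 1.1]{ST}}]\label{thm:one}
Suppose that $\beta\in\R$, $1<p<\infty$, and $m\in C^3(\R)$ has compact
support. If $V:\R^2\to[0,\infty)$ is measurable and
\begin{equation}\label{eq:lip}
|V(x,y)-V(x',y)|\le|x-x'|\qquad(x,x',y\in\R),
\end{equation}
then every Schwartz function $f$ satisfies
\[
\norm{T_{m,V}\Pi_\beta f}_{L^p(\R^2)}\le C(p,m,\beta)\norm{f}_{L^p(\R^2)} .
\]
\end{theorem}

In the second theorem of \cite{ST}, a lower bound on $V$ takes the place of
the truncation. We obtain it as a consequence of the first.

\begin{theorem}[{\cite[Theorem 1.2]{ST}}]\label{thm:two}
Take $\beta=1$, and $p$ and $m$ as above. If $L>0$ and
$V:\R^2\to[L^2,\infty)$ is measurable with
\[
|V(z)-V(z')|\le\max(L^2,L|z-z'|)\qquad(z,z'\in\R^2),
\]
then $\norm{T_{m,V}f}_{L^p(\R^2)}\le C(p,m)\norm{f}_{L^p(\R^2)}$ for every
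Schwartz function $f$.
\end{theorem}

The proof has two steps. If $m(0)=0$, the Mellin transform bounds the full
maximal operator $T_{m,*}$. It is therefore enough to treat one function $m$
with $m(0)=1$, and we choose one that factors exactly through a Calder\'on
formula in the first variable. We then commute $V$ with a convolution at
scale $t$ in that variable. The error vanishes for $t\ge V/2$ and has size
$t/V$ for $t<V/2$, so it can be integrated absolutely against $dt/t$. What
remains is controlled by a square function.

The only earlier proof that we know is the one in \cite{ST}. It decomposes
both frequency variables and rounds $V$ to powers of two. It then bounds two
error terms by the two-parameter Marcinkiewicz theorem and Khinchin's
inequality, analyzes the jumps of the rounded function, and reaches general
$m$ by two further decompositions. The present argument needs none of these
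steps and uses only classical one-dimensional inequalities.

Several ideas are borrowed. Moving the linearizing function inside a
convolution with compactly supported kernel, and estimating the resulting
principal term by the Littlewood--Paley and Fefferman--Stein inequalities,
comes from Guo and Thiele \cite{GT} and is also the basis of \cite{ST}. An
absolutely summable error of a related kind appears, for bi-Lipschitz changes
of variable, in \cite{DGTZ}. Subtracting a model multiplier and applying the
Mellin transform is a method of Cowling and Mauceri \cite{Cowling,CM}, and
Lemma \ref{lem:mellin} is a routine instance of it. Our contribution is to use
this freedom to choose the multiplier so that $V$ need not be rounded and the
whole error is bounded pointwise.

Section \ref{sec:notation} fixes notation and states the classical facts that
we use. Section \ref{sec:lemmas} contains one lemma for each of the two
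steps, and Section \ref{sec:theorems} deduces the theorems.

\section{Notation}\label{sec:notation}

Fix $1<p<\infty$ and write $\norm{\cdot}_p$ for the norm of $L^p(\R^2)$.
Constants implicit in $\lesssim$ may depend on $p$, $\beta$, $m$ and fixed
auxiliary functions, but not on $V$ or $f$. We write $M_1$ and $M_2$ for the
Hardy--Littlewood maximal operators in $x$ and in $y$, and
$\psi_t(x)=t^{-1}\psi(x/t)$.

Call $f\in L^p(\R^2)$ \emph{admissible} if $\widehat f\in L^1\cap L^2$. Such a
function is bounded and continuous, and every bounded multiplier acts on it by
an absolutely convergent integral. Identities between symbols, valid off the
coordinate axes, thus give identities at every point $(x,y)$.

We apply the following one-dimensional facts on horizontal or vertical lines.
See \cite[Chapters I, III, IV]{Stein70}, \cite[Chapters I, II]{Stein93} and
\cite{FS}.

\begin{enumerate}
\item[(A)] (Riesz, Mikhlin) Characteristic functions of intervals are
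$L^p(\R)$ multipliers. A symbol with
$|\sigma(\xi)|+|\xi\sigma'(\xi)|\le B$ for $\xi\ne0$ has $L^p(\R)$ multiplier
norm $\lesssim B$.

\item[(B)] (Hardy--Littlewood) $M_1$ and $M_2$ are bounded on $L^p$. If
$\sigma$ is a constant plus a Schwartz function and $f$ is admissible, then
the multipliers $\sigma(t\xi)$ and $\sigma(t\eta)$ applied to $f$ are pointwise
$\lesssim M_1f$ and $\lesssim M_2f$ respectively, uniformly in $t>0$.

\item[(C)] (Littlewood--Paley, Fefferman--Stein) For a measurable family
$(F_t)_{t>0}$ of functions on $\R^2$ put
\[
\norm{F_t}_{p,2}=\Big\lVert\Big(\int_0^\infty|F_t|^2\,\frac{dt}t\Big)^{1/2}
\Big\rVert_p .
\]
If $\psi$ is a Schwartz function of mean zero and $*_1$ is convolution in $x$,
then
\[
\norm{\psi_t*_1f}_{p,2}\lesssim\norm f_p,\qquad
\norm{M_2F_t}_{p,2}\lesssim\norm{F_t}_{p,2}.
\]
\end{enumerate}
The last inequality is often stated for sums. We need it only for
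$F_t=\psi_t*_1f$ with admissible $f$, where it follows from that version by
Riemann sums in $t$.

\section{The technical lemmas}\label{sec:lemmas}

The first lemma involves no linearizing function.

\begin{lemma}\label{lem:mellin}
If $m\in C^3(\R)$ has compact support and $m(0)=0$, then
$\norm{T_{m,*}f}_p\lesssim\norm f_p$ for all admissible $f$.
\end{lemma}

\begin{proof}
The function $b(s)=m(e^s)$ and its first three derivatives are $O(e^{-|s|})$.
By Cauchy--Schwarz and Plancherel,
\begin{equation}\label{eq:b}
\int_\R(1+|\tau|)^2|\widehat b(\tau)|\,d\tau
\lesssim\norm{b}_{L^2(\R)}+\norm{b'''}_{L^2(\R)}<\infty .
\end{equation}
Fourier inversion gives $m(u)=\int_\R\widehat b(\tau)u^{2\pi i\tau}\,d\tau$ for
$u>0$. Hence, if $U_\tau$ is the multiplier with symbol
$|\xi|^{2\pi i\tau}|\eta|^{2\pi i\beta\tau}$,
\[
T_{m,\lambda}f=\int_\R\widehat b(\tau)\,\lambda^{2\pi i\tau}\,U_\tau f\,d\tau
\qquad(\lambda>0).
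\]
Since also $T_{m,0}=0$, we get
$T_{m,*}f\le\int_\R|\widehat b(\tau)|\,|U_\tau f|\,d\tau$. Applying (A) once in
each variable shows that $\norm{U_\tau f}_p\lesssim(1+|\tau|)^2\norm f_p$.
Minkowski's inequality and \eqref{eq:b} finish the proof.
\end{proof}

The second lemma is Theorem \ref{thm:one} for one particular multiplier.

\begin{lemma}\label{lem:model}
There is $\Phi\in C_c^\infty(\R)$ with $\Phi(0)=1$ such that
$\norm{T_{\Phi,V}f}_p\lesssim\norm f_p$ for all $V$ as in
Theorem \ref{thm:one} and all admissible $f$ with $f=\Pi_\beta f$.
\end{lemma}

\begin{proof}
We construct $\Phi$, split $T_{\Phi,V}f$ into two terms, and estimate each.

\subsection{A Calder\'on formula}
Take a nonzero, even, real $\psi\in C_c^\infty(\R)$ with mean zero and support
in $[-1,1]$. Since $\widehat\psi$ is nonzero on some interval in $(0,\infty)$,
there is an even Schwartz function $\rho$ with
$\widehat\rho\in C_c^\infty(\R\setminus\{0\})$ and
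$\int_0^\infty\widehat\psi(s)\widehat\rho(s)\,ds/s=1$. Take
$\phi\in C_c^\infty(\R)$ equal to $1$ on $[0,3]$ and define
\[
\Phi(u)=\int_0^\infty\widehat\psi(s)\,\phi(u/s)\,\widehat\rho(s)\,\frac{ds}s .
\]
Only $s$ in a compact subset of $(0,\infty)$ contributes, so
$\Phi\in C_c^\infty(\R)$. Clearly $\Phi(0)=1$.

Let $Q_th=\psi_t*_1h$ and $P_th=\rho_t*_1h$, and let $S_\lambda$ be the
multiplier with symbol $\phi(\lambda|\eta|^\beta)$. Putting
$u=\lambda|\xi||\eta|^\beta$ and $s=t|\xi|$ in the definition of $\Phi$ gives
\begin{equation}\label{eq:calderon}
T_{\Phi,\lambda}f=\int_0^\infty Q_tS_{\lambda/t}P_tf\,\frac{dt}t
\qquad(\lambda\ge0).
\end{equation}
By Fubini's theorem on the Fourier side, the integral of the absolute value is
$\lesssim\norm{\widehat f}_1$ at every point, uniformly in $\lambda$.

We need two properties of $S_\lambda$, for admissible $h$:
\begin{align}
S_\lambda h&=h&&\text{if $0\le\lambda\le3$ and $h=\Pi_\beta h$},
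\label{eq:identity}\\
|S_\lambda h|+|\lambda\partial_\lambda S_\lambda h|&\lesssim M_2h
&&\text{if $\lambda>0$}.\label{eq:maximal}
\end{align}
The first holds because $\phi=1$ on $[0,3]$. The symbols in the second are
$a(\lambda|\eta|^\beta)$ with $a(u)=\phi(u)$ or $a(u)=u\phi'(u)$. If $\beta=0$,
they are bounded constants. If $\beta\ne0$, they are dilates of
$a(|\eta|^\beta)$, which is a constant plus a $C_c^\infty$ function because
$a$ is constant near $0$ and near $\infty$. So \eqref{eq:maximal} follows
from (B).

\subsection{Splitting the operator}
Define the measurable family
\[
G_t(x,y)=(S_{V(x,y)/t}P_tf)(x,y).
\]
By \eqref{eq:identity} and \eqref{eq:maximal} we have $|G_t|\lesssim M_2P_tf$.
Take $\lambda=V(x,y)$ in \eqref{eq:calderon} and write out the convolution
$Q_t$. This gives
\begin{equation}\label{eq:split}
T_{\Phi,V}f=\int_0^\infty(Q_tG_t+E_t)\,\frac{dt}t,
\end{equation}
where, with $v=V(x,y)$ and $v'=V(x',y)$,
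\[
E_t(x,y)=\int_{|x-x'|\le t}\psi_t(x-x')\,
\big[(S_{v/t}-S_{v'/t})P_tf\big](x',y)\,dx' .
\]

\subsection{The error term}
In the last integral $|v-v'|\le t$ by \eqref{eq:lip}. If $t\ge v/2$, then
$v,v'\le3t$, and the bracket vanishes by \eqref{eq:identity}. If $t<v/2$, then
$v'\ge v/2$. Integrating the derivative bound in \eqref{eq:maximal} from $v'/t$
to $v/t$, and using $|P_tf|\lesssim M_1f$, we then obtain
\[
\big|(S_{v/t}-S_{v'/t})P_tf\big|\lesssim\Big|\log\frac v{v'}\Big|\,M_2P_tf
\lesssim\frac tv\,M_2M_1f .
\]
Thus $E_t(x,y)=0$ for $t\ge v/2$, and
$|E_t(x,y)|\lesssim(t/v)\,M_1M_2M_1f(x,y)$ for $t<v/2$. Integration in $t$
yields
\begin{equation}\label{eq:error}
\int_0^\infty|E_t|\,\frac{dt}t\lesssim M_1M_2M_1f .
\end{equation}
By (B), the right side has $L^p$ norm $\lesssim\norm f_p$.

\subsection{The principal term}
By \eqref{eq:error} and the remark after \eqref{eq:calderon}, the function
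$\int_0^\infty|Q_tG_t|\,dt/t$ is bounded. So we may pair with
$g\in C_c^\infty(\R^2)$ and use Fubini's theorem. As $\psi$ is even and real,
Cauchy--Schwarz in $t$, H\"older's inequality and (C) give
\begin{align*}
\Big|\Big\langle\int_0^\infty Q_tG_t\,\frac{dt}t,\,g\Big\rangle\Big|
&=\Big|\int_0^\infty\langle G_t,Q_tg\rangle\,\frac{dt}t\Big|\\
&\lesssim\norm{M_2P_tf}_{p,2}\,\norm{Q_tg}_{p',2}
\lesssim\norm f_p\norm g_{p'},
\end{align*}
where $p'=p/(p-1)$. Both terms in \eqref{eq:split} therefore have $L^p$ norm
$\lesssim\norm f_p$.
\end{proof}

\section{The main theorems}\label{sec:theorems}

We prove both theorems for all admissible $f$, a class that contains the
Schwartz functions.

\begin{proof}[Proof of Theorem \ref{thm:one}]
The set $\{|\eta|^\beta\le1\}$ is an interval or the complement of one. By (A),
the function $h=\Pi_\beta f$ is admissible and $\norm h_p\lesssim\norm f_p$.
Now
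\[
|T_{m,V}h|\le|m(0)|\,|T_{\Phi,V}h|+T_{m-m(0)\Phi,*}h .
\]
Lemma \ref{lem:model} bounds the first term and Lemma \ref{lem:mellin} the
second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Replacing $V(z)$ by $L^{-2}V(Lz)$ and $f(z)$ by $f(Lz)$, we may assume $L=1$.
By Lemma \ref{lem:mellin} it again suffices to treat one $m$ with $m(0)=1$,
and we take it smooth and supported in $[-1,1]$. The standard regularization
\[
W(z)=\inf_{z'\in\R^2}\big(V(z')+|z-z'|\big)
\]
is one-Lipschitz, and the hypotheses give $1\le W\le V\le W+1\le2W$. With
$\widetilde m(u)=um'(u)$ we have at each point
\[
|T_{m,V}f-T_{m,W}f|
=\Big|\int_W^VT_{\widetilde m,\lambda}f\,\frac{d\lambda}\lambda\Big|
\le T_{\widetilde m,*}f,
\]
and Lemma \ref{lem:mellin} applies to $\widetilde m$. It remains to bound
$T_{m,W}f$. Since $W\ge1$, its symbol vanishes where both $|\xi|>1$ and
$|\eta|>1$. If $\Pi_1'$ is the multiplier with symbol $1_{\{|\xi|\le1\}}$, this
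means that
\[
T_{m,W}f=T_{m,W}\Pi_1f+T_{m,W}\Pi_1'(f-\Pi_1f).
\]
Theorem \ref{thm:one} bounds the first term. With the two variables
interchanged, it bounds the second as well.
\end{proof}

\end{document}
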